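# Explicit bounds for the sign uncertainty constant in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Bourgain–Clozel–Kahane constant satisfies
$$d+\tfrac1{10}d^{1/3}<\pi^2\mathrm A_+(d)^2<d+6d^{1/3}+14$$
for every $d\ge1$. This makes the asymptotic formula $\mathrm A_+(d)\sim\sqrt d/\pi$ effective, with an error of the correct order. We also prove $\mathrm A_+(d)^2\le\frac{d+4}8-\frac1{100}$ for every $d\ge24$. This is strictly below Lee's bound $2\lfloor d/16\rfloor+2$ for multiples of $4$, and it needs no divisibility condition. The main construction uses the Laplace transform and Butterworth polynomials.

## 1 Introduction

The sign uncertainty principle limits how soon a function and its Fourier transform can both become nonnegative. Write $\widehat f(\mathbf y)=\int_{\mathbb R^d}f(\mathbf x)e^{-2\pi i\langle\mathbf x,\mathbf y\rangle}d\mathbf x$. Let $\mathcal A_+(d)$ consist of the continuous functions $f$ such that

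1. $f$ and $\widehat f$ are real-valued and integrable,
2. $f(\mathbf 0)\le0$ and $\widehat f(\mathbf 0)\le0$,
3. $f$ and $\widehat f$ are nonnegative outside some ball.

Let $r(f)$ be the least $r$ such that $f(\mathbf x)\ge0$ for $\|\mathbf x\|\ge r$. Bourgain, Clozel and Kahane [2] introduced
$$\mathrm A_+(d)=\inf_{f\in\mathcal A_+(d)\setminus\{0\}}\sqrt{r(f)\,r(\widehat f)}$$
and proved
$$\frac d{2\pi e}\le \mathrm A_+(d)^2\le\frac{d+2}{2\pi}.\tag{1.1}$$

Cohn and Gonçalves [6] found the one known value, $\mathrm A_+(12)=\sqrt2$. Using the eigenfunctions of Feigenbaum, Grabner and Hardin [9], Lee [13] proved
$$\mathrm A_+(d)^2\le2\lfloor d/16\rfloor+2\qquad(4\mid d).\tag{1.2}$$
The right side grows like $d/8$, whereas OpenAI [15, Chapter 1, Theorem 1.2] showed that $\mathrm A_+(d)^2\sim d/\pi^2$. As Lee points out, that theorem has no explicit error term, so it gives no bound in a prescribed dimension. Our main result has the sharp leading constant and holds in all dimensions.

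**Theorem 1.1.** For every integer $d\ge1$,
$$d+\tfrac1{10}d^{1/3}<\pi^2\mathrm A_+(d)^2<d+6d^{1/3}+14 .$$

In particular, $r(f)r(\widehat f)>d/\pi^2$ for every $d$ and every nonzero $f\in\mathcal A_+(d)$, and $1/\pi^2$ is the largest constant with this property. The upper bound improves (1.1) for $d\ge61$ and (1.2) for $d\ge186$. A second construction covers the smaller dimensions.

**Theorem 1.2.** For every integer $d\ge24$,
$$\mathrm A_+(d)^2\le\frac{d+4}8-\frac1{100}.$$

When $4\mid d$ we have $(d+4)/8\le2\lfloor d/16\rfloor+2$, so (1.2) is strictly improved for all $d\ge24$. Below $24$, the bound (1.2) is either exact ($d=12$) or weaker than (1.1).

Both halves of Theorem 1.1 use the Laplace transform in the variable $v=\pi\|\mathbf x\|^2$, on which the Fourier transform acts by $G(\zeta)\mapsto\zeta^{-d/2}G(1/\zeta)$. In Section 3 we reduce the upper bound to finding a probability density with small mean and rapidly decaying characteristic function. The squared impulse response of a Butterworth filter [4], with two extra poles, is such a density. In Section 4 we compare $G$ with an explicit solution of its functional equation. Theorem 1.2 is proved in Section 5, where Poisson summation in $v$ determines the sign of a hypergeometric eigenfunction at the origin.

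## 2 Preliminaries

Throughout, $k=d/2$.

### 2.1 Radial functions and the Laplace transform

The *profile* of a radial function $f(\mathbf x)=F(\pi\|\mathbf x\|^2)$ is $g(v)=v^{k-1}F(v)/\Gamma(k)$, $v>0$. Its Laplace transform is
$$\mathcal Lg(\zeta)=\int_0^\infty g(v)e^{-\zeta v}dv=\int_{\mathbb R^d}f(\mathbf x)e^{-\pi\zeta\|\mathbf x\|^2}d\mathbf x .$$
If $f\in L^1$ and $h$ is the profile of $\widehat f$, the Fourier transform of a Gaussian gives
$$\mathcal Lh(\zeta)=\zeta^{-k}\mathcal Lg(1/\zeta)\qquad(\operatorname{Re}\zeta>0).\tag{2.1}$$

**Lemma 2.1.** Let $g,h\in L^1(0,\infty)$ be real and satisfy (2.1). If $\int(g+h)\le0$ and $g+h>0$ on $(v_0,\infty)$, then $\pi \mathrm A_+(d)^2\le v_0$.

*Proof.* Let $f_1,f_2\in L^1(\mathbb R^d)$ have profiles $g,h$. Uniqueness of Laplace transforms gives $\widehat{f_1}=f_2$ almost everywhere. The continuous representative $f$ of $f_1+f_2$ is nonzero and satisfies $\widehat f=f$, $f(\mathbf 0)=\int f\le0$ and $\pi r(f)^2\le v_0$. ∎

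### 2.2 Theta functions

Let $\Theta_2,\Theta_3,\Theta_4$ be the Jacobi theta functions, with $\Theta_3(\tau)=\sum_n e^{\pi in^2\tau}$. Put $\lambda=\Theta_2^4/\Theta_3^4$ and $q=e^{2\pi i\tau}$. Let $\tau(z)$ be the inverse of $\lambda$ on $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ that is purely imaginary on $(0,1)$. We use the classical transformation laws and product formulas, including
$$\tau(1-z)=-\frac1{\tau(z)},\qquad \tau\Big(\frac z{z-1}+i0\Big)=\tau(z)+1\quad(0<z<1),$$
$$\frac{dz}{d\tau}=\pi i\,z(1-z)\Theta_3^4,\qquad \Theta_3^2={}_2F_1(\tfrac12,\tfrac12;1;z),\qquad \frac{z^2}{1-z}=256\,q\prod_{n\ge1}(1+q^n)^{24}.$$
The duplication formulas give
$$\Theta_3(\tau)\Theta_4(\tau)=\Theta_4(2\tau)^2,\qquad |1-\tau|\,|\Theta_2(\tau)\Theta_4(\tau)|=\Big|\Theta_3\Big(\frac{1+\tau}{1-\tau}\Big)\Big|^2.\tag{2.2}$$

### 2.3 Earlier work on sign uncertainty

We use two results besides (1.1). The infimum $\mathrm A_+(d)$ is attained by a radial $f$ with $\widehat f=f$ and $f(\mathbf 0)=0$ [11], [6, Theorem 1.4]. Also $\mathrm A_+(1)\ge0.45$ [11, Theorem 1].

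Lower bounds since [2] have come from estimating the mass of $f$ in a ball. OpenAI [15] did this by harmonic majorization of the Mellin transform. Edwin [8] combined that idea with Cauchy–Schwarz and Plancherel, obtaining the leading constant $0.3065\ldots<1/\pi$. Section 4 transfers these ideas to the Laplace transform. As in [11], it also exploits cancellation between the positive and negative parts of $f$.

The test function of Section 3 starts from a square times a linear factor, as is usual in linear programming bounds (see [5]). Those bounds themselves apply to $\mathrm A_+(d)$, because they dominate the constant $\mathrm A_-(d)$ for the eigenvalue $-1$ [6], and $\mathrm A_+(d)<\mathrm A_-(d)$ [15, Chapter 1, Proposition A.1]. The bound of Kabatiansky–Levenshtein type in [7] has leading constant $0.3194\ldots>1/\pi$. That bound, and numerical optimization [1, 6], can give smaller values than ours in a bounded range of dimensions.

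The eigenfunction in Section 5 is of the kind introduced by Viazovska [16] and developed in [6, 9]. We write it as an analytic functional in the sense of Mazáč and Paulos [14]; see [10] for kernels of the parity needed here. Hartman, Mazáč and Rastelli [12] transferred such functionals to Fourier analysis and obtained $\mathrm A_-(d)^2\le d/8+1$ for $d>24$. We prove the properties of the kernel that we need. Our contribution in that section is the estimate at the origin and its consequence.

## 3 Butterworth polynomials and the upper bound

### 3.1 From probability densities to eigenfunctions

**Proposition 3.1.** Let $k\ge29$, and let $\rho$ be a probability density on $(0,\infty)$ with finite mean $M$. Suppose that $R=\mathcal L\rho$ is $O(|\zeta|^{-k-\nu})$ as $\zeta\to\infty$ in $\operatorname{Re}\zeta\ge0$, for some $\nu>0$. Put
$$I=\int_0^\infty y^{k-1}\max(1,y^{-2})\,|R(2iy)|\,dy .$$
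Then for every $t\ge0$,
$$\pi^2\mathrm A_+(d)^2\le2\pi Me^{t/(k-2)}+2\pi\Big(1+\frac1k\Big)+0.24\,\frac{k^3}{k+2}\,Ie^{-t}.\tag{3.1}$$

*Proof.* Set
$$\alpha=e^{t/(k-2)},\qquad\sigma=\frac2k,\qquad\eta=\frac{0.24\,k^3Ie^{-t}}{\pi(k+2)},\qquad v_0=2\alpha M+(k+1)\sigma+\eta .$$
The right side of (3.1) is $\pi v_0$. We construct $g$ and $h$ as in Lemma 2.1.

*The function $g$.* For $s\ge0$,
$$(1+\sigma\zeta)^{-k-1}e^{-s\zeta/(1+\sigma\zeta)}=\sum_{n\ge0}e^{-s/\sigma}\frac{(s/\sigma)^n}{n!}(1+\sigma\zeta)^{-k-1-n}.$$
Hence
$$R_1(\zeta)=(1+\sigma\zeta)^{-k-1}R\Big(\frac{2\alpha\zeta}{1+\sigma\zeta}\Big)$$
is the Laplace transform of a mixture $\rho_1$ of gamma densities. This density has mean $v_0-\eta$ and is $O(v^k)$ at $0$. Define
$$\Xi(v)=\int_0^v(v_0-s)\rho_1(s)\,ds,\qquad g=-\Big(\frac\Xi v\Big)'=\frac{(v-v_0)\rho_1}v+\frac\Xi{v^2}.$$
On $[v_0,\infty)$ the function $\Xi$ decreases to $\eta$. Thus $g\in L^1$, and
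$$\int g=0,\qquad g(v)\ge\eta/v^2\quad(v\ge v_0).\tag{3.2}$$
With $C=v_0R_1+R_1'$, we have $\mathcal Lg(\zeta)=-\zeta\int_\zeta^\infty C(s)\,ds/s$.

*The function $h$.* Let $S(\zeta)=\zeta^{-k-1}R(2\alpha/\zeta)$. It is $O(|\zeta|^{\nu-1})$ at $0$ and $O(|\zeta|^{-k-1})$ at infinity. By Cauchy's theorem,
$$h_1(v)=\frac1{2\pi}\int_{\mathbb R}S(i\omega)e^{(i\omega-\sigma)v}d\omega$$
is a $C^2$ function that vanishes for $v\le0$, and its Laplace transform is
$$S_1(\zeta)=S(\zeta+\sigma)=\zeta^{-k-1}R_1(1/\zeta).$$
Differentiating this identity gives
$$J(\zeta):=\zeta^{-k-1}C(1/\zeta)=v_0S_1-(k+1)\zeta S_1-\zeta^2S_1'.$$
So $J=\mathcal Lj$, where $j=v_0h_1-(k-1)h_1'+vh_1''$ decays exponentially. Since $\zeta^{-k}\mathcal Lg(1/\zeta)=-\int_0^1r^kJ(r\zeta)\,dr$, the function
$$h(v)=-\int_0^1r^{k-1}j(v/r)\,dr\tag{3.3}$$
is integrable and satisfies (2.1). Moreover $\int h=-v_0S(\sigma)/(k+1)<0$.

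*Comparison of $g$ and $h$.* We obtain $j$ by inserting the factor
$$p=v_0+(k-1)\sigma+v\sigma^2-v\omega^2-i\omega(k-1+2\sigma v)$$
in the integral for $h_1$. Let $v=kx\ge v_0$ and $\Omega=\max(1,\omega^2)$. Then
$$\frac{|p|^2}{k^2\Omega^2}\le(1.005x+0.069)^2+(1+0.138x)^2\le1.03x^2+0.415x+1.005 .$$
Using $x^ne^{-4x}\le(n/4e)^n$ for $n=4,5,6$, we get $v^2e^{-\sigma v}|p|\le0.237k^3\Omega$. The substitution $\omega=\alpha/y$ gives
$$\frac1{2\pi}\int_{\mathbb R}\Omega\,|S(i\omega)|\,d\omega\le\frac{\alpha^{2-k}I}\pi=\frac{Ie^{-t}}\pi .$$
Thus $v^2|j(v)|\le0.237k^3Ie^{-t}/\pi$ for $v\ge v_0$, and (3.3) yields $|h(v)|<\eta/v^2$ there. Now apply (3.2) and Lemma 2.1. ∎

### 3.2 The density

Fix an integer $m\ge14$ and put
$$\beta=\frac\pi{2m},\qquad\theta=\frac3{2m},\qquad c=\Big(\frac{3\beta}{\sqrt2}\Big)^{1/3}<0.6198 .$$
The Butterworth polynomial of degree $m$ is $B(\zeta)=\prod_{j=0}^{m-1}(\zeta-ie^{i(2j+1)\beta})$. Let
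$$D(\zeta)=(\zeta^2+\sqrt2c\zeta+c^2)B(\zeta).$$
This is a real polynomial whose roots satisfy $\operatorname{Re}\zeta<0$ and $|\zeta|\le1$, and
$$N(\omega):=D(i\omega)D(-i\omega)=(\omega^4+c^4)(1+\omega^{2m}).$$
Define $\phi$ by $\mathcal L\phi=1/D$, and take $\rho=\phi^2/\|\phi\|_2^2$. Then $R=\mathcal L\rho$ is rational and $O(|\zeta|^{-2m-3})$.

Write $\chi=1/(1+\omega^{2m})$ and $\varpi=\theta/(\omega^4+c^4)$. The function $\varpi$ is a probability density on $\mathbb R$ with second moment $c^2$. For $0<s<2m$, Euler's beta integral gives
$$\int_0^\infty\omega^{-s-1}(1-\chi)\,d\omega=\frac\beta{\sin s\beta},\qquad\int_0^\infty\omega^{s-1}\chi^2d\omega=\Big(1-\frac s{2m}\Big)\frac\beta{\sin s\beta}.\tag{3.4}$$
By Plancherel's theorem and (3.4),
$$Z:=2\pi\theta\|\phi\|_2^2=\int\varpi\chi\ge1-\frac{2\theta\beta}{\sin3\beta}\ge1-\frac{1.02}m\ge0.927 .\tag{3.5}$$

**Lemma 3.2.** With $n=4m$, the mean of $\rho$ satisfies $2\pi M\le n+5.63\,n^{1/3}+40\,n^{-2/3}$.

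*Proof.* Plancherel's theorem gives $M=Z^{-1}\int\operatorname{Re}\frac{D'}D(i\omega)\,\varpi\chi\,d\omega$. The quadratic factor of $D$ contributes $\sqrt2c(c^2+\omega^2)/(c^4+\omega^4)$ to the real part, and the integral of this against $\varpi$ is $\sqrt2/c$. For $B$ there is the classical group delay formula
$$\operatorname{Re}\frac{B'}B(i\omega)=\chi\sum_{j=0}^{m-1}\frac{\omega^{2j}}{\sin(2j+1)\beta}.$$
Indeed, the Taylor coefficient of $\omega^{l-1}$ on the left is $\sum_j\sin l(2j+1)\beta$, which is $1/\sin l\beta$ for odd $l$ and $0$ for even $l$.

The term $j=0$ contributes at most $1/\sin\beta$ to $M$. For $j=1$ we use $\chi^2\le\chi$ and $\omega^2\varpi\ge\theta(\omega^{-2}-c^4\omega^{-6})$ to get
$$\int\omega^2\varpi\chi^2\le c^2-\frac{2\theta\beta}{\sin\beta}+\frac{2\theta c^4\beta}{\sin5\beta}.$$
For $j\ge2$ we use $\varpi\le\theta\omega^{-4}$. These terms contribute to $ZM$ at most
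$$2\theta\beta\sum_{j=2}^{m-1}\frac{1-(2j-3)/2m}{\sin(2j-3)\beta\,\sin(2j+1)\beta}=\frac{2\theta\beta\,(1+2/m)}{\sin\beta\,\sin3\beta}.$$
To evaluate the sum, pair $j$ with $m+1-j$, and then telescope $\cot(2j-3)\beta-\cot(2j+1)\beta$. Altogether,
$$M\le\frac1{\sin\beta}+\frac1Z\left[\frac{\sqrt2}c+\frac{c^2}{\sin3\beta}\Big(1+\frac{4\theta\beta}{mc^2\sin\beta}+\frac{2\theta c^2\beta}{\sin5\beta}\Big)\right].$$

For $m\ge14$, the last two fractions are at most $1.119/m$ and $0.244/m$, while $3\beta/\sin3\beta\le1+0.268/m$. Since $c^2/(3\beta)=1/(\sqrt2c)$, the square bracket is at most $\frac3{\sqrt2c}(1+0.554/m)$. With (3.5), this gives
$$2\pi M\le n+\frac{6.6}n+(18\pi^2n)^{1/3}\Big(1+\frac{6.8}n\Big).$$
The lemma follows because $(18\pi^2)^{1/3}<5.622$ and $n\ge56$. ∎

**Lemma 3.3.** If $\nu=2m+3-k$ lies in $(0,2]$, then $I\le m^{-3/2}(3.37/\nu+1.08)$.

*Proof.* The Fourier transform of $\phi^2$ is a convolution:
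$$R(2iy)=\frac\theta Z\int_{\mathbb R}\frac{d\omega}{D(iy+i\omega)D(iy-i\omega)}.\tag{3.6}$$
Let $y>1$. The poles of the integrand lie in the open second and fourth quadrants, so we can rotate the contour through the other two quadrants onto the imaginary axis. At $\omega=is$ the denominator has modulus $|N(y+is)|$, because $D$ is real. For $|w|>1$ we have $|N(w)|\ge(1-c^4)|w|^4(|w|^{2m}-1)$. Expand the reciprocal in a geometric series and use $\int_{\mathbb R}(1+s^2)^{-l}ds\le\sqrt{\pi/(l-1)}$. This gives
$$|R(2iy)|\le\frac\theta{Z(1-c^4)}\sum_{j\ge1}\sqrt{\frac\pi{mj}}\;y^{-2mj-3}.$$
Since $\sum_{j\ge2}\frac1{(j-1)\sqrt j}<2.2$, the range $y>1$ contributes at most $3.37m^{-3/2}(1/\nu+1.1/m)$ to $I$.

For $y\le1$, apply Cauchy–Schwarz to each half of the integral (3.6), using $\int_y^\infty N^{-1}\le1/(3y^3)$ and $\int_{\mathbb R}N^{-1}=Z/\theta$. We obtain $|R(2iy)|\le\sqrt{2/(mZy^3)}$. This range contributes at most $\sqrt{2/(mZ)}/(k-\frac72)\le0.81m^{-3/2}$. ∎

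### 3.3 Choice of parameters

**Corollary 3.4.** For all $d\ge1$, we have $\pi^2\mathrm A_+(d)^2<d+6d^{1/3}+14$.

*Proof.* For $d\le57$ this follows from (1.1). For $d\ge58$, choose $m$ with $\nu=2m+3-k\in\{\frac12,1,\frac32,2\}$. Then $m\ge14$ and $n=4m=d-6+2\nu$. Apply Proposition 3.1 with $e^t=\sqrt n/\nu$.

Let $X$ be the bound of Lemma 3.2. We have $t/(k-2)\le0.101$ and $X/(k-2)\le2X/(n-2)\le2.974$, so the first term of (3.1) is at most $X+3.14t$. The second is at most $6.5$. Since $k^3/(k+2)\le(k-1)^2+3\le4.46m^2$, Lemma 3.3 bounds the third by $1.81+0.58\nu$. Finally $2.58\nu-3.14\log\nu<3.47$ for our four values of $\nu$. With $x=n^{1/3}$, we conclude that
$$\pi^2\mathrm A_+(d)^2<d+5.63x+40x^{-2}+4.71\log x+5.8.\tag{3.7}$$

Here $3.82\le x\le d^{1/3}$, so it remains to check that $40x^{-2}+4.71\log x-0.37x\le8.2$. For $x\ge7$, the first term is below $0.82$, and the maximum of the rest is below $7.28$. For $3.82\le x\le7$, the tangent to $\log x$ at $5$ bounds the expression by $40x^{-2}+0.572x+2.871$. This convex function is below $7.9$ at both endpoints. ∎

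**Remark 3.5.** For large $d$, (3.7) gives the coefficient $5.63$ in place of $6$. We do not determine the best coefficients of $d^{1/3}$ in Theorem 1.1.

## 4 The lower bound

Let $f$ be an extremizer as in Section 2.3, let $g$ be its profile, and put $G=\mathcal Lg$ and $v_0=\pi \mathrm A_+(d)^2$. Since $\int g=0$, we may assume that $g_+$ and $g_-$ both have integral $1$. The function $g_-$ is supported in $[0,v_0]$. For every $\sigma>0$, Cauchy–Schwarz and Plancherel therefore give
$$1\le\frac{e^{2\sigma v_0}}{2\sigma}\int_0^\infty g^2e^{-2\sigma v}dv=\frac{e^{2\sigma v_0}}{4\pi\sigma}\int_{\mathbb R}|G(\sigma+i\omega)|^2d\omega.\tag{4.1}$$

### 4.1 A majorant for the Laplace transform

In the right half-plane, define
$$T(\zeta)=\int_0^\zeta\frac{\arctan s}s\,ds=\frac12\int_0^{\pi/2}\log(1+2\zeta\cos\psi+\zeta^2)\,d\psi,\qquad W=e^{-dT/\pi}.$$
The two integrals agree because both equal $\sum_{j\ge0}(-1)^j\zeta^{2j+1}/(2j+1)^2$ for $|\zeta|<1$.

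**Lemma 4.1.** For $\operatorname{Re}\zeta>0$, we have $|G(\zeta)|^2\le\big(4-1.56\operatorname{Re}\zeta/|\zeta|\big)|W(\zeta)|^2$.

*Proof.* We have $T(\zeta)-T(1/\zeta)=\frac\pi2\log\zeta$. By (2.1), the quotient $P=G/W$ satisfies $P(1/\zeta)=P(\zeta)$. It is continuous on the closed right half of the unit disc, and so it is bounded in the half-plane. For $|t|\le1$ we have $|W(it)|=1$, hence $|P(it)|=|G(it)|\le2$.

Let $\sigma=\operatorname{Re}\zeta$ and $r=|\zeta|$. By convexity, the even part of the Poisson kernel at $\zeta$ is at least $\sigma/(\pi(r^2+t^2))$. The function $|P|^2$ is subharmonic, with even boundary values. Folding $|t|>1$ onto $|t|<1$, we obtain
$$4-|P(\zeta)|^2\ge\frac\sigma r\int_{-1}^1\big(4-|G(it)|^2\big)\,\frac r\pi\Big(\frac1{r^2+t^2}+\frac1{1+r^2t^2}\Big)dt .$$
The weight in this integral is an even probability density that decreases in $|t|$. It is therefore a mixture of uniform densities on intervals $[-s,s]$. Since $-0.22\le\frac{\sin x}x\le1$,
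$$\frac1{2s}\int_{-s}^s|G(it)|^2dt=\iint g(v)g(v')\frac{\sin s(v-v')}{s(v-v')}\,dv\,dv'\le2+2\cdot0.22 .$$
Hence $4-|P(\zeta)|^2\ge1.56\,\sigma/r$. ∎

### 4.2 The estimate in each dimension

**Proposition 4.2.** For all $d\ge1$, we have $\pi^2\mathrm A_+(d)^2>d+\frac1{10}d^{1/3}$.

*Proof.* Suppose that $\pi v_0\le d+\frac1{10}d^{1/3}$.

*Case $d\ge20$.* Take $\sigma=(9\pi/4d)^{1/3}$, so that $\sigma^2\le\frac12$. Since $T(\sigma)\ge\sigma-\sigma^3/9$, we have $e^{2\sigma v_0}W(\sigma)^2\le e^{0.623}$. Put $U(\omega)=\operatorname{Re}T(\sigma+i\omega)$. From $T'(\zeta)=\int_0^1(1+s^2\zeta^2)^{-1}ds$ we get
$$U'(\omega)=\int_0^1\frac{2\sigma\omega s^2\,ds}{|1+s^2(\sigma+i\omega)^2|^2}.$$
For $0\le\omega\le1$ the denominator is at most $(1+s^2/2)^2$. Jensen's inequality gives $U'(\omega)\ge\frac23(1.3)^{-2}\sigma\omega\ge\frac7{18}\sigma\omega$. For $\omega\ge1$, keep only $s\le1/\omega$ and substitute $1/s=\omega+\sigma x$:
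$$\omega U'(\omega)\ge\int_0^\infty\frac{2\omega^2\,dx}{(1+x^2)\big((2\omega+\sigma x)^2+\sigma^2\big)}\ge U'(1).$$
The last step holds because the integral increases with $\omega$ and equals $U'(1)$ at $\omega=1$.

Let $A=7/(8\sigma^2)\ge\frac74$. We have shown that $|W(\sigma+i\omega)/W(\sigma)|^2$ is at most $e^{-A\omega^2}$ for $|\omega|\le1$, and at most $e^{-A}|\omega|^{-2A}$ for $|\omega|\ge1$. By Jensen's inequality, the mean of $\sigma/|\sigma+i\omega|$ for the weight $e^{-A\omega^2}$ is at least $\sqrt{7/11}$. Lemma 4.1 now gives
$$\int_{\mathbb R}\frac{|G(\sigma+i\omega)|^2}{W(\sigma)^2}d\omega\le\sqrt{\frac\pi A}\Big(4-1.56\sqrt{\tfrac7{11}}\Big)+\frac{8e^{-A}}{2A-1}\le5.23\sigma+0.79\sigma .$$
Then (4.1) says $1\le6.02\,e^{0.623}/(4\pi)<0.9$, a contradiction.

*Case $5\le d\le19$.* Take $\sigma=1$. For $\zeta=1+i\omega$ and $\varrho=2+2\cos\psi$,
$$|1+2\zeta\cos\psi+\zeta^2|^2=\varrho^2+2\varrho\omega^2\cos\psi+\omega^4 .$$
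On $[0,\pi/2]$, the geometric mean of $2\cos\psi$ is $1$, and that of $\varrho$ is $\gamma=e^{4T(1)/\pi}=3.2099\ldots$. Geometric means are superadditive, so $|W(\zeta)|^2\le(\gamma^2+\gamma\omega^2+\omega^4)^{-d/4}$. Using $d^{1/3}\le(d+38)/21$, we deduce from (4.1) that $1\le Q(d)V(d)$, where
$$Q(d)=\frac{\gamma^{(1-d)/2}}{2\pi}\exp\Big(\frac2\pi\Big(d+\frac{d+38}{210}\Big)\Big),\qquad V(d)=\int_0^\infty\frac{4-1.56(1+\gamma y^2)^{-1/2}}{(1+y^2+y^4)^{d/4}}\,dy .$$
The product $QV$ is log-convex in $d$, so it suffices to examine the endpoints. We have $Q(5)<0.425$ and $Q(19)<0.937$. Numerical integration gives $V(5)\approx2.22$ and $V(19)\approx1.02$. The weaker bounds $V(5)<2.3$ and $V(19)<1.05$ already make both products less than $1$.

*Case $d\le4$.* For $d=1$, the bound $\mathrm A_+(1)\ge0.45$ suffices. For $d=2,3,4$ we use the argument of [11]. The radial Fourier kernels $J_0(x)$, $\sin x/x$ and $2J_1(x)/x$ take values in $[-\epsilon_d,1]$, with $\epsilon_d=0.403$, $0.218$ and $0.133$. Thus $-f=-\widehat f\le1+\epsilon_d$, and
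$$1=\int f_-\le(1+\epsilon_d)\frac{v_0^k}{\Gamma(k+1)}.$$
This gives $\pi v_0>2.23$, $3.32$ and $4.17$, respectively. Each contradicts our assumption. ∎

Corollary 3.4 and Proposition 4.2 prove Theorem 1.1.

## 5 Hypergeometric eigenfunctions

In this section $d\ge24$, and
$$\delta=\frac d8,\qquad a=\delta+\frac12,\qquad b=\frac a2 .$$

### 5.1 The kernel

For $z\in\mathbb C\setminus[0,1]$, put $w=z(z-1)$ and
$$K(z)=\frac1w\,{}_3F_2\Big(-\frac12,\frac32,\delta+1;\,b+\frac12,b+\frac32;\,-\frac1{4w}\Big).$$
For $0<z<1$, put $\varphi(z)=(1-z)^{\delta-2}K\big(\frac z{z-1}\big)$.

**Lemma 5.1.** There is a probability measure $\mu$ on $[0,1]$ such that $K(z)=w^{-1}\int\sqrt{1+s/(4w)}\,d\mu(s)$.

*Proof.* By the binomial series, it suffices to show that $\frac{(3/2)_n(\delta+1)_n}{(b+1/2)_n(b+3/2)_n}$ is a moment sequence on $[0,1]$. We argue as in [3]. By Gauss's summation formula, this sequence is a positive multiple of
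$$\sum_{j\ge0}\frac{(b-1)_j(b)_j}{j!\,(n+\delta+1)_j}.$$
Each $1/(n+\delta+1)_j$ is a moment sequence by the beta integral. ∎

Put $c_0=\frac12\int\sqrt s\,d\mu\in(0,\frac12]$. The lemma shows that $K(z)\sim c_0(-z)^{-3/2}$ at $0$, and that
$$|K(\tfrac12+iy)|\le\frac1{\frac14+y^2},\qquad\varphi(z)=\frac{(1-z)^\delta}{2z^{3/2}}\int\sqrt{4z+s(1-z)^2}\,d\mu(s)\ge\frac{c_0(1-z)^\delta}{z^{3/2}}.\tag{5.1}$$

**Lemma 5.2.** The function $K$ satisfies a real third-order Fuchsian equation with singular points $0,1,\infty$ and exponents $-\frac32,\frac12,\delta$ at $0$. This equation is invariant under $Y(z)\mapsto Y(1-z)$ and $Y(z)\mapsto(1-z)^{\delta-2}Y(\frac z{z-1})$. Moreover,
$$\operatorname{Im}K(z+i0)=\varphi(1-z)-\varphi(z)\qquad(0<z<1).\tag{5.2}$$

*Proof.* Pull back the hypergeometric equation by $x=-1/(4w)$. Its exponents $0,\frac12,1$ at $x=1$ involve no logarithms and become $0,1,2$, so $z=\frac12$ is an ordinary point. The equation for $K$ is invariant under $z\mapsto1-z$. Its exponents are $-\frac32,\frac12,\delta$ at $0$ and at $1$, and these numbers plus $2-\delta$ at $\infty$.

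Multiply the solutions by $(z(1-z))^{(2-\delta)/3}$. The three singular points now have the same exponents. The monic Fuchsian operators with these exponents form an affine line $\mathcal D+t\,w^{-2}$, on which the six Möbius maps permuting $0,1,\infty$ act affinely. Averaging an orbit gives a common fixed point. The map $z\mapsto1-z$ reverses the line, so it has only one fixed point. Our equation is therefore fixed by all six maps, which proves the second invariance.

Both sides of (5.2) are solutions that are odd about $\frac12$. Such solutions form a space of dimension at most one, and both sides are asymptotic to $-c_0z^{-3/2}$ at $0$. ∎

**Lemma 5.3.** As $z\to0^+$, we have $\varphi(z)=z^{-3/2}p(z)+L(z)\log z+O(z^{\delta-1}|\log z|)$, where $p$ is a polynomial and
$$L(z)=\ell\,z^{1/2}(1-z)^{b-3/2}\sum_{0\le n<b-1}\kappa_n\Big(\frac{z^2}{1-z}\Big)^n,\qquad\kappa_0=1,\quad\kappa_n>0,\quad\ell\ge\frac{k-6}{32}\sqrt{\frac{k+6}\pi}.$$

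*Proof.* The shape of the expansion follows from the exponents at $0$. The Barnes integral for our ${}_3F_2$ is
$$\frac{\Gamma(b+\frac12)\Gamma(b+\frac32)}{\Gamma(-\frac12)\Gamma(\frac32)\Gamma(\delta+1)}\int\frac{\Gamma(s-\frac12)\Gamma(s+\frac32)\Gamma(s+\delta+1)\Gamma(-s)}{\Gamma(s+b+\frac12)\Gamma(s+b+\frac32)}\,(4w)^{-s}\frac{ds}{2\pi i}.$$
The double pole at $s=-\frac32$ gives the coefficient of $z^{1/2}\log z$:
$$\ell=\frac2{\sqrt\pi}\cdot\frac{\Gamma(b+\frac32)}{\Gamma(b)}\cdot\frac{\Gamma(b+\frac12)}{\Gamma(b-1)}\cdot\frac{\Gamma(2b-1)}{\Gamma(2b+\frac12)}.$$
The inequalities $x\sqrt{x+\frac12}\le\Gamma(x+\frac32)/\Gamma(x)\le(x+\frac12)\sqrt x$ give $\ell\ge(b-1)\sqrt{(b+\frac12)/2\pi}$, which is the stated bound.

Below the order $z^\delta$, the coefficient of $\log z$ obeys the Frobenius recursion. No exponent lies strictly between $\frac12$ and $\delta$, so the recursion determines it from $\ell$. Now take the hypergeometric series with exponent $\frac12-b$ at $x=0$, truncated to $n<b-1$:
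$$x^{1/2-b}\sum_n\frac{(-b)_n(2-b)_n(b+1)_n}{(\frac32-b)_n(2)_n\,n!}\,x^n .$$
Divide by $w$ and apply the symmetry $Y(z)\mapsto z^{\delta-2}Y(1-1/z)$ from Lemma 5.2. This replaces $x$ by $-z^2/(4(1-z))$ and gives the displayed form of $L$, with
$$\frac{\kappa_{n+1}}{\kappa_n}=\frac{(b-n)(b-n-2)(b+n+1)}{4(b-n-\frac32)(n+1)(n+2)}>0\qquad(n+1<b-1).\qquad∎$$

### 5.2 The eigenfunction and its zeros

Write $u=\|\mathbf x\|^2$ and
$$E_u(z)=(z(1-z))^{-\delta}\,\Theta_3(\tau)^{-d}e^{\pi i\tau u},\qquad\tau=\tau(z).$$
By Section 2.2, the Fourier transform in $\mathbf x$ sends $E_u(z)$ to $E_u(1-z)$. For $u\geq 0$, the function $E_u$ is bounded as $z\to\infty$, and
$$E_u\Big(\frac z{z-1}+i0\Big)=e^{\pi i(u-\delta)}(1-z)^\delta E_u(z)\qquad(0<z<1).\tag{5.3}$$
Define
$$F(u)=2\int_0^{1/2}\varphi(1-z)\big(E_u(z)+E_u(1-z)\big)dz+\int_{\mathbb R}K(\tfrac12+iy)E_u(\tfrac12+iy)\,dy .$$
Let $f(\mathbf x)=F(\|\mathbf x\|^2)$, let $g$ be its profile, and let $G=\mathcal Lg$.

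**Lemma 5.4.** The function $F$ is holomorphic for $\operatorname{Re}u>0$. The function $f$ is real, continuous and integrable, and $\widehat f=f$. Moreover $\sum_{|n|\ge2}|G(in)|\le0.053$.

*Proof.* The Gaussian $e^{\pi i\tau u}$ has $L^1$ norm $(\operatorname{Im}\tau)^{-k}$, and its contribution to $G(in)$ has modulus $|\tau-n|^{-k}$.

In the first integral, $\tau=it$ with $t\ge1$. By (5.1) and (2.2), the coefficient of $e^{-\pi tu}$ in $\varphi(1-z)E_u(z)$ is at most
$$\frac{\sqrt{9/8}}{1-z}(\Theta_3\Theta_4)^{-k}\le\frac{1.07}{1-z}\,0.99^{-k}.$$
So this integral contributes at most $3\cdot0.99^{-k}(n^2+1)^{-k/2}$ to $|G(in)|$.

In the second integral, $|\tau|=1$ and the coefficient of the Gaussian in $E_u$ has modulus $|\Theta_2\Theta_4|^{-k}$. Put $\xi=1-|\operatorname{Re}\tau|$. The point $\frac{1+\tau}{1-\tau}$ is purely imaginary, so (2.2) and reflection give $|\Theta_2\Theta_4|^{-2}\le2\xi$. Also $(\operatorname{Im}\tau)^2\ge\xi$ and $|\tau-n|^2\ge(n^2+1)\xi$. By (5.1), this integral contributes at most $2\pi(2/(n^2+1))^{k/2}$.

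These estimates show that both integrals converge uniformly and in $L^1(\mathbb R^d)$, and that $F$ is holomorphic. The symmetries $z\mapsto\bar z$ and $z\mapsto1-z$ show that $f$ is real and $\widehat f=f$. Since $k\ge12$, we have $|G(in)|\le6.34\,(2/(n^2+1))^6$ for $|n|\ge2$. Summing gives the last claim. ∎

**Proposition 5.5.** For $u>a$,
$$F(u)=4\sin^2\Big(\frac\pi2(u-a)\Big)\int_0^1\varphi(z)E_u(z)\,dz\ \ge0.\tag{5.4}$$
We have $F(a+2j)=0$ for integers $j\ge0$, and $F(a-2j)\le0$ for integers $1\le j<b$. Moreover $F(a-2)=-\pi^2\ell\,16^{2-a}$.

*Proof.* At $0$ we have $KE_u=O(|z|^{u-a-1})$, and at infinity $KE_u=O(|z|^{-2})$. By Cauchy's theorem, the second integral defining $F$ equals
$$-2\operatorname{Im}\int_{-\infty}^{1/2}(KE_u)(z+i0)\,dz.$$
By (5.2), the part over $(0,\frac12)$ combines with the first integral to give $2\int_0^1\varphi E_u$. By (5.3), the part over $(-\infty,0)$ equals $-2\cos\pi(u-a)\int_0^1\varphi E_u$. This proves (5.4).

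Substitute $z=\lambda(it)$ and $q=e^{-2\pi t}$. Then $\log z$ is $-\pi t$ plus a power series in $q^{1/2}$. The product formulas give
$$z^{1/2}(1-z)^{b-3/2}E_u(z)\Big|\frac{dz}{dt}\Big|=\pi\,16^{2-a}q^{1-b}e^{-\pi ut}\prod_{n\ge1}(1-q^{2n-1})^{-k-10}(1-q^{2n})^{4-d}.$$
This product and $z^2/(1-z)$ have nonnegative $q$-coefficients. By Lemma 5.3, the terms of the integrand that carry a factor $t$ are therefore
$$-\pi^2\ell\,16^{2-a}\,t\sum_{1\le j<b}e_j\,e^{-\pi(u-a+2j)t},\qquad e_1=1,\quad e_j\ge0,$$
up to a remainder that is integrable for $\operatorname{Re}u>0$. The other terms produce only simple poles in $u$. Continuing (5.4) to $\operatorname{Re}u>0$, we obtain $F(a)=0$ and $F(a-2j)=-\pi^2\ell\,16^{2-a}e_j$. ∎

### 5.3 Negativity at the origin

When $a$ is an even integer, the origin belongs to the progression $a+2\mathbb Z$. In that situation Lee [13] reads off the value at the origin from a Fourier coefficient. For general $a$, we recover it from the values on the progression.

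**Proposition 5.6.** We have $F(0)\le-0.0135\,(k-5)(\pi e/8)^k$.

*Proof.* Extend $g$ by zero to $\mathbb R$. It is continuous. It also decays faster than any power, by (5.4) and the exponential decay of $dz/dt$ as $t\to0$. Poisson summation gives
$$2\pi\sum_{j\in\mathbb Z}g\big(\pi(a+2j)\big)=\sum_{n\in\mathbb Z}e^{\pi ian}G(in).$$
The term $n=0$ is $F(0)$. By (2.1), $G(i)=e^{-\pi ik/2}\,\overline{G(i)}$. Since $a=\frac k4+\frac12$, the number $e^{\pi ia}G(i)$ is purely imaginary, and so the terms $n=\pm1$ cancel. Lemma 5.4 and Proposition 5.5 now give $F(0)\le0.053-H$, where
$$H=-2\pi g(\pi(a-2))=2\pi^3\ell\,2^{6-k}\,\frac{(\pi(k-6)/4)^{k-1}}{\Gamma(k)}.$$
For $k\ge12$ we have $(1-6/k)^{k-1}\ge2^{-11}$ and $\Gamma(k)\le\sqrt{2\pi/k}\,(k/e)^ke^{1/144}$. With Lemma 5.3, these imply
$$H\ge\frac{\pi e^{-1/144}}{128\sqrt2}(k-6)\sqrt{1+\frac6k}\,\Big(\frac{\pi e}8\Big)^k\ge0.017\,(k-5)\Big(\frac{\pi e}8\Big)^k.$$
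The last expression is at least $0.26$, and $0.017(1-0.053/0.26)>0.0135$. ∎

*Proof of Theorem 1.2.* For $d\ge186$ the assertion follows from Corollary 3.4, so we may assume $12\le k\le100$. Proposition 5.6 gives
$$-F(0)\,(16e^{-\pi})^a\ge0.0112\,(k-5)\,0.973^k>0.056,\tag{5.5}$$
since the middle expression is log-concave in $k$ and exceeds $0.056$ at both endpoints.

Let $u=a-\varepsilon$ with $0<\varepsilon\le\frac1{100}$. For $z=\lambda(it)$ we have $z\le16e^{-\pi t}$. Also $\Theta_3^{-8}\ge1-z$, because $\Theta_3\Theta_4\le1$. Together with (5.1), this yields
$$\varphi(z)E_u(z)\ge c_0\,16^{-u}z^{u-a-1}(1-z)^\delta .$$
The two sides have ratio $1+O(z)$ at $0$, so their difference is integrable for $u>a-1$. The continued integral in (5.4) is thus at least the continued beta integral:
$$c_0\,16^{-u}\frac{\Gamma(-\varepsilon)\Gamma(\delta+1)}{\Gamma(\delta+1-\varepsilon)}\ge-\frac{16^{-u}}{2\varepsilon}\,\Gamma(1-\varepsilon)(\delta+1)^\varepsilon\ge-\frac{0.52}\varepsilon\,16^{-u}.$$
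Since $4\sin^2(\pi\varepsilon/2)\le\pi^2\varepsilon^2$ and $e^\pi>16$, we get $e^{\pi u}F(u)\ge-0.052\,(e^\pi/16)^a$.

By (5.5) and (5.4), the function $f(\mathbf x)-F(0)e^{-\pi\|\mathbf x\|^2}$ is positive whenever $\|\mathbf x\|^2\ge a-\frac1{100}$. It equals its Fourier transform and vanishes at the origin. Hence $\mathrm A_+(d)^2\le a-\frac1{100}$. ∎
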